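\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\In}{\mathrm{In}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Entanglement Sharing and Summoning with Arbitrary Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In entanglement sharing, $n$ parties hold a quantum state from which authorized pairs of coalitions can extract a maximally entangled pair of qudits without communicating, while unauthorized pairs cannot. In entanglement summoning, such a pair must be delivered to two called nodes of a directed network after one round of communication. We characterize feasibility of both tasks for arbitrary patterns. For sharing, we prove the two conjectures of Khanian et al., for known and for unknown partners, with the best possible security: an unauthorized pair attains fidelity exactly $1/d$, the value attained with no shared state, however many copies it holds. For summoning, we give a necessary and sufficient condition that can be checked in polynomial time on every directed graph. Previously the answer was known when all links are one-way or all links are two-way.
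\end{abstract}

\section{Introduction}

This work concerns two problems in which entanglement must be stored before it is known who will ask for it. In \emph{entanglement sharing} \cite{ESS}, a dealer distributes a state among $n$ parties. Each authorized pair of disjoint coalitions must be able to recover a maximally entangled state by local operations, and each unauthorized pair must be unable to do so. A coalition may or may not be told who its partner is. In \emph{entanglement summoning} \cite{Adlam,DMW,BMM} (see Fig.~\ref{fig:pent}), two nodes of a network receive a call and must output the two halves of a maximally entangled state after a single round of messages. The network models the causal relations among regions of spacetime.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,thick]
\foreach \i in {1,...,5}{\node[circle,draw] (n\i) at ({90-72*(\i-1)}:1.5) {$\i$};}
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/1}{\draw[<->] (n\i)--(n\j);}
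\draw[->] (n4)--(n1);
\end{tikzpicture}
\caption{The simplest summoning task left undecided in \cite{BMM}. We show that it is feasible, and that it becomes infeasible when the link $4\to3$ is removed.}
\label{fig:pent}
\end{figure}

Khanian et al.~\cite{ESS} characterized the sharing patterns that stabilizer states realize, and showed that general states realize more. They gave necessary conditions for general states and conjectured that these are sufficient, both for known and for unknown partners. Their candidate schemes use Haar random encodings and are argued only to be weakly secure, which allows an unauthorized pair to come arbitrarily close to the target state. They left strong security open, as well as security against classical communication. Our first motivation is to settle these questions.

Summoning was characterized by Dolev, May and Wan \cite{DMW} when all links are one-way, and by Bozanic, May and Miao \cite{BMM} when all links are two-way. For general graphs, \cite{BMM} gives sufficient conditions and asks whether they are necessary. Our second motivation is to find the exact condition.

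Our main result is a complete answer to both problems. In each case the answer is a parity condition on walks in an auxiliary graph. The schemes come from one construction, which places qudits in a square array so that each decoder needs only its own row and column. For sharing, we add locks that a coalition can open only by acting jointly. For summoning, we route the qudits according to the calls.

\section{Problem Statement and Definitions}

Fix $d\ge2$ and put $\omega=e^{2\pi i/d}$. Let $X\ket{a}=\ket{a+1}$ and $Z\ket{a}=\omega^a\ket{a}$ for $a\in\mathbb{Z}_d$, so that $ZX=\omega XZ$. The target state $\Phi=\frac1d\sum_{a,b}\ket{aa}\bra{bb}$ is the unique state stabilized by $X\otimes X$ and $Z\otimes Z^{-1}$. We write $M_d$ for the algebra of $d\times d$ matrices and $\Gamma$ for partial transposition.

\paragraph{Sharing.} A \emph{pair} $\{A,B\}$ consists of two disjoint nonempty subsets of $[n]=\{1,\dots,n\}$. A pair access structure consists of a nonempty family $\cA$ of authorized pairs and a family $\cU$ of unauthorized pairs. A scheme is a state $\rho$, possibly mixed, on $n$ finite-dimensional shares, together with decoding channels such that
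\begin{equation}
\text{[Correctness]}\qquad (\mathcal D_T\otimes\mathcal D_{T'})(\rho_{TT'})=\Phi,\qquad\forall\{T,T'\}\in\cA.
\end{equation}
With a \emph{known partner}, $\mathcal D_T$ may depend on $T'$. With an \emph{unknown partner}, it depends only on $T$. In both cases security is measured by
\begin{equation}
F(\rho_{AB})=\sup_{\cN_A,\cN_B}\tr\big[\Phi\,(\cN_A\otimes\cN_B)(\rho_{AB})\big],\qquad \{A,B\}\in\cU,
\end{equation}
where $\cN_A,\cN_B$ are arbitrary channels with output $\mathbb C^d$. Weak security asks for $F<1$, and strong security asks for a fixed gap from $1$. Outputting $\ket{00}$ shows that $F\ge1/d$, so $F=1/d$ is the most that can be asked. We write $F^{\rm cc}$ for the same supremum over all protocols with local operations and classical communication (LOCC).

\paragraph{Summoning.} Let $G$ be a directed graph on $[n]$, and put $\In(j)=\{j\}\cup\{i:i\to j\}$. The nodes share a state of their choice in advance. Node $i$ receives an input $x_i$ from a finite alphabet, acts locally, and sends one quantum message along each outgoing link. All messages are sent simultaneously. Each node then acts locally again and outputs a qudit. A \emph{task} is a set of requests $(x,\{j,k\})$ with $j\ne k$. It is \emph{feasible} if some protocol satisfies
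\begin{equation}
\text{[Delivery]}\qquad\text{on input $x$, the outputs of $j$ and $k$ are in the state $\Phi$}
\end{equation}
for every request. The task studied in \cite{BMM} is the \emph{two-call task}. Its inputs are bits, and for each two nodes $j,k$ it has the request in which exactly $x_j$ and $x_k$ equal $1$.

\subsection{Auxiliary Definitions}

Two vertices of an undirected graph are \emph{even-linked} if a walk of even length, possibly zero, joins them. They are \emph{odd-linked} if a walk of odd length joins them.

\begin{definition}[Sharing Graph and Covering]
The sharing graph has as vertices the sets that occur in $\cA$, and as edges the pairs in $\cA$. A pair $\{A,B\}$ \emph{covers} two sets if one of them is contained in $A$ and the other in $B$.
\end{definition}

\begin{example}\label{ex:three}
Let $n=3$, let $\{\{1,2\},\{3\}\}$ be the only authorized pair, and let all other pairs be unauthorized.
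\end{example}

In Example~\ref{ex:three} the sharing graph is a single edge, and no unauthorized pair covers its endpoints. No stabilizer state realizes this structure \cite{ESS}.

\begin{definition}[View Graph]
The \emph{view} of node $j$ on input $x$ is $(j,x|_{\In(j)})$. The view graph of a task has one edge for each request $(x,\{j,k\})$, joining the views of $j$ and $k$ on $x$. Its vertices are the endpoints of these edges.
\end{definition}

\begin{definition}[Compatible Views]
Views of nodes $j$ and $k$ are \emph{compatible} if $j\neq k$ and they agree on $\In(j)\cap\In(k)$.
\end{definition}

Thus compatible views are views of different nodes on a common input. \emph{That input need not occur in any request.} Adjacent views are always compatible. For the two-call task, we write $v_j$ for the view of a called node $j$ that sees no other call, and $v_{k|j}$ for the view of a called node $k$ that sees a call at $j$.

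\begin{example}\label{ex:yes}
Consider the two-call task on the graph of Fig.~\ref{fig:pent}.
\end{example}

In Example~\ref{ex:yes}, each two-way link gives an isolated edge of the view graph. The remaining requests give the path
\begin{equation}\label{eq:path}
v_1-v_3-v_5-v_2-v_4-v_{1|4}.
\end{equation}

\begin{example}\label{ex:no}
Consider the two-call task on the same graph with the link $4\to3$ removed.
\end{example}

The view graph of Example~\ref{ex:no} still contains the path (\ref{eq:path}). The views $v_3$ and $v_{1|4}$ disagree about $x_4$ in Example~\ref{ex:yes}. In Example~\ref{ex:no} node $3$ no longer sees $x_4$, and they are compatible.

\section{Results}

\begin{theorem}\label{thm:share}
For a known partner, consider the condition
\begin{itemize}
\item[\rm(K)] no pair in $\cU$ covers a pair in $\cA$.
\end{itemize}
For an unknown partner, consider the conditions
\begin{itemize}
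\item[\rm(U1)] any two even-linked sets of the sharing graph intersect;
\item[\rm(U2)] no pair in $\cU$ covers two odd-linked sets of the sharing graph.
\end{itemize}
If the relevant conditions fail, there is no scheme, even with weak security. If they hold, then for every $0<\epsilon\le\frac1{d+1}$ there is an explicit scheme such that
\begin{equation}\label{eq:sec}
F(\rho_{AB}^{\otimes r})=\frac1d,\qquad F^{\rm cc}(\rho_{AB}^{\otimes r})\le\frac{(1+\epsilon)^r}{d},\qquad\forall\{A,B\}\in\cU,\ \forall r\ge1.
\end{equation}
Each share has $O(m^2\log d+md\log(md/\epsilon))$ qubits, where $m=|\cA|$.
\end{theorem}

Theorem~\ref{thm:share} proves both conjectures of \cite{ESS}. For a known partner, the conjecture is that monotonicity suffices, and for monotone $\cA$ condition (K) says only that $\cA\cap\cU=\emptyset$. For an unknown partner, (U1) combines the conditions called monogamy and no odd cycles in \cite{ESS}. Their transitivity condition makes disjoint odd-linked sets an authorized pair. Under it, (U2) reduces to (K), which any consistent specification must satisfy.

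Stabilizer schemes are not the only ones that fall short here. The value $1/d$ cannot be obtained in general by making the unauthorized pairs separable, or even by giving them a positive partial transpose.

\begin{proposition}\label{prop:npt}
Every correct scheme for Example~\ref{ex:three} has $\rho^{\Gamma_1}\not\ge0$ or $\rho^{\Gamma_2}\not\ge0$.
\end{proposition}

\begin{theorem}\label{thm:summon}
A summoning task is feasible if and only if no two compatible views are even-linked in its view graph. If two compatible views are joined by a walk of even length $\ell$, then every protocol has fidelity at most $1-1/(12\ell^2)$ with $\Phi$ on some request.
\end{theorem}

The condition is independent of $d$ and can be checked in polynomial time by two-coloring the view graph. For two calls it can be read directly from $G$. Call distinct nodes \emph{nonadjacent} if there is no link between them in either direction, and let $N$ be the undirected graph of nonadjacent pairs. Write $j\approx k$ if $j,k$ are even-linked in $N$. Write $j\Rightarrow k$ if $j\to k$ and $k\not\to j$.

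\begin{corollary}\label{cor:two}
The two-call task on $G$ is feasible if and only if all of the following hold.
\begin{itemize}
\item[\rm(a)] $N$ is bipartite.
\item[\rm(b)] If $j\Rightarrow k$ and $j\approx k$, then $j\to l$ for every $l\notin\In(k)$.
\item[\rm(c)] If $j\Rightarrow k$, $j'\Rightarrow k'$, $j\approx j'$, and $k,k'$ are nonadjacent, then $j\ne j'$ and at least one of $j\to k'$, $j'\to k$ holds.
\end{itemize}
\end{corollary}

When all links are two-way, only (a) remains, which is the theorem of \cite{BMM}. Example~\ref{ex:yes} satisfies (a)--(c). It is not covered by the sufficient conditions of \cite{BMM}, so those conditions are not necessary.

\section{Converse Proofs}

\subsection{The Idea for Example~\ref{ex:no}}

The views $v_3$ and $v_{1|4}$ are joined by a walk of length four in (\ref{eq:path}). Along each edge, an operator on one output acts on the initial state as its transpose on the other output. After four steps, the outputs of $v_3$ and $v_{1|4}$ must therefore represent the same qudit. Now run the protocol with \emph{three} calls, at nodes $1$, $3$ and $4$. Node $3$ has the view $v_3$ and node $1$ has the view $v_{1|4}$. The same qudit appears at two different nodes, which is impossible. We next make this precise for all tasks.

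\subsection{Walks of Maximally Entangled Pairs}

The following lemma is a quantitative form of the transposition argument of \cite{ESS}. Fix a unit vector $\psi$ and a graph. For each vertex $v$, fix a unital $*$-representation $O\mapsto O_v$ of $M_d$ on the Hilbert space of $\psi$. We say that $u,v$ \emph{commute} if their representations do. In that case $\tr[\sigma_{uv}(O\otimes O')]=\langle\psi,O_uO'_v\psi\rangle$ defines a two-qudit state $\sigma_{uv}$.

\begin{lemma}\label{lem:walk}
Suppose that any adjacent $u,v$ commute and satisfy $\tr(\Phi\sigma_{uv})\ge1-\delta$. Let $u,w$ be commuting vertices joined by a walk of length $\ell$. If $\ell$ is even, then $\delta\ge1/(12\ell^2)$. If $\ell$ is odd and $\delta=0$, then $\sigma_{uw}=\Phi$.
\end{lemma}

\begin{proof}
Let $O$ be unitary. The operator $O\otimes I-I\otimes O^{T}$ has norm at most $2$ and annihilates the range of $\Phi$. Hence each edge $\{v,v'\}$ satisfies
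\begin{equation}\label{eq:edge}
\|O_v\psi-(O^T)_{v'}\psi\|\le2\sqrt\delta.
\end{equation}
If $\ell$ is odd and $\delta=0$, iterating gives $O_u\psi=(O^T)_w\psi$. Taking $O=X$ and $O=Z$ shows that $\sigma_{uw}$ is stabilized by $X\otimes X$ and $Z\otimes Z^{-1}$, so it equals $\Phi$.

Let $\ell$ be even. Then $\ell\ge2$, because no vertex commutes with itself. Iterating (\ref{eq:edge}) gives $\|O_u\psi-O_w\psi\|\le2\ell\sqrt\delta$. Put $P=X$ and $Q=Z^{\lfloor d/2\rfloor}$. Then
\[
P_uQ_u\psi\approx P_uQ_w\psi=Q_wP_u\psi\approx Q_wP_w\psi\approx Q_uP_u\psi,
\]
where each $\approx$ has error at most $2\ell\sqrt\delta$, and the last one uses $O=QP$. On the other hand, $\|(PQ-QP)_u\psi\|=|1-\omega^{\lfloor d/2\rfloor}|\ge\sqrt3$. Thus $\sqrt3\le6\ell\sqrt\delta$.
\end{proof}

\subsection{Converse of Theorem~\ref{thm:share}}

This part is essentially contained in \cite{ESS}. If (K) fails, an unauthorized pair discards shares and decodes as an authorized pair.

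For an unknown partner, purify $\rho$. Dilate each decoder $\mathcal D_T$ to a unitary $W_T$ on the shares in $T$ and an ancilla used only by $T$. Let $\psi$ be the initial vector, including ancillas, and put $O_T=W_T^\dagger OW_T$, with $O$ acting on the output qudit. Disjoint sets commute, so Lemma~\ref{lem:walk} applies to the sharing graph with $\delta=0$. Its even case gives (U1). Its odd case shows that disjoint odd-linked sets decode to $\Phi$, which gives (U2).

\subsection{Converse of Theorem~\ref{thm:summon}}

Purify the shared state and include all ancillas in a vector $\psi$. The first operation of node $i$ becomes a unitary $U_i(x_i)$ on its own registers. We may assume that the registers sent on each link are the same for all inputs, and that node $i$ keeps a copy of $x_i$. The last operation of node $j$ is then a fixed unitary $W_j$ on the registers that it kept or received.

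For \emph{any} input $x$, let $U(x)=\bigotimes_iU_i(x_i)$. For the view $v$ of node $j$ on $x$, define
\begin{equation}\label{eq:heis}
O_v=U(x)^\dagger\,W_j^\dagger OW_j\,U(x),
\end{equation}
where $O$ acts on the output of $j$. Each factor $U_i(x_i)$ with $i\notin\In(j)$ commutes with $W_j^\dagger OW_j$ and cancels. So $O_v$ depends only on $v$.

Given two compatible views, of nodes $j$ and $k$, use one input $x$ that extends both in (\ref{eq:heis}). The operators $W_j^\dagger OW_j$ and $W_k^\dagger O'W_k$ act on different registers, so the two views commute. For an edge $\{u,v\}$, the state $\sigma_{uv}$ is the actual output on the corresponding request. The even case of Lemma~\ref{lem:walk} now gives the stated bound.

\subsection{Proof of Proposition~\ref{prop:npt}}

Suppose that $\rho^{\Gamma_1}\ge0$ and $\rho^{\Gamma_2}\ge0$. Applying the decoder of party $3$ preserves both properties, so we may assume that party $3$ holds its output qudit. For a unit vector $\varphi\in\mathbb C^d$, the operator $\sigma_\varphi=d\bra\varphi\rho\ket\varphi_3$ is a state of parties $1,2$. Their decoder maps it to the pure state $\bar\varphi$. States with orthogonal images under a channel are orthogonal, so $\tr(\sigma_\varphi\sigma_{\varphi'})=0$ whenever $\varphi\perp\varphi'$.

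Put $\rho'=\rho^{\Gamma_1}$ and $\sigma'_\varphi=\sigma_\varphi^{\Gamma_1}=d\bra\varphi\rho'\ket\varphi_3\ge0$. Partial transposition preserves the trace and the Hilbert--Schmidt inner product. Hence $\sigma'_\varphi$ and $\sigma'_{\varphi'}$ are also states with orthogonal supports when $\varphi\perp\varphi'$.

Let $R_{ab}=d\bra a\rho'\ket b_3$. Positivity of $\rho'$ puts the range of $R_{01}$ inside that of $R_{00}$. Positivity of $(\rho')^{\Gamma_3}=(\rho^{\Gamma_2})^T$ puts it inside that of $R_{11}$. These ranges are orthogonal, so $R_{01}=R_{10}=0$. The orthogonal vectors $(\ket0\pm\ket1)/\sqrt2$ then give the same state $(R_{00}+R_{11})/2$, a contradiction. \qed

\section{Achievability Proofs}

\subsection{The Array State}

Let $V=\cL\sqcup\cR$ be a finite set divided into two nonempty \emph{sides}. Take a qudit $q_{uv}$ for each ordered pair $u,v$ on the same side, including $u=v$. Each side thus has a square array, as in the Bacon--Shor code \cite{Bacon}. For each $v$, take unitaries $K_v,K'_v$ with $K_v^d=(K'_v)^d=I$. Each of these acts on additional registers of its own. Define
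\begin{equation}
\widetilde X_v=K_v\otimes\bigotimes_{w}X_{q_{vw}},\qquad \widetilde Z_v=K'_v\otimes\bigotimes_{w}Z_{q_{wv}},
\end{equation}
where $w$ ranges over the side of $v$. The \emph{registers of $v$} are its row, its column, and the registers of $K_v$ and $K'_v$.

For $x\in\mathbb Z_d^V$, let $x_\cL$ and $x_\cR$ be the sums of its coordinates over the two sides. Put
\begin{equation}\label{eq:state}
\begin{gathered}
\cC=\{(x,z)\in\mathbb Z_d^V\times\mathbb Z_d^V: x_\cL=x_\cR,\ z_\cL=-z_\cR\},\\
g(x,z)=\prod_v\widetilde X_v^{x_v}\prod_v\widetilde Z_v^{z_v},\qquad
\rho=\frac1{\dim\cH}\sum_{c\in\cC}g(c),
\end{gathered}
\end{equation}
where $\cH$ is the space of all registers.

\begin{lemma}\label{lem:array}
The map $g$ is a unitary representation of the abelian group $\cC$, and $\rho$ is a state. For each $v$ there is a channel $\mathcal D_v$ on the registers of $v$ such that $\mathcal D_u\otimes\mathcal D_v$ outputs $\Phi$ for all $u\in\cL$, $v\in\cR$.
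\end{lemma}

\begin{proof}
A row and a column on the same side meet in exactly one qudit. Hence $\widetilde Z_v\widetilde X_u=\omega\widetilde X_u\widetilde Z_v$ if $u,v$ are on the same side, and all other pairs of these operators commute. For elements of $\cC$ it follows that
\[
g(x,z)g(x',z')=\omega^{z_\cL x'_\cL+z_\cR x'_\cR}g(x+x',z+z')=g(x+x',z+z').
\]
The operator $g(x,z)$ acts as $X^{x_v}Z^{z_v}$ on $q_{vv}$, so it is traceless unless $(x,z)=0$. Therefore $\rho$ is the normalized projector onto the invariant subspace of $g$.

The operators $\widetilde X_v,\widetilde Z_v$ obey the relations of $X,Z$, so they generate a representation of $M_d$. After a unitary change of basis on the registers of $v$, they become $X\otimes I$ and $Z\otimes I$. Let $\mathcal D_v$ apply this unitary and keep the first factor. For $u\in\cL$ and $v\in\cR$, the registers of $u$ and $v$ are disjoint. Both $\widetilde X_u\widetilde X_v$ and $\widetilde Z_u\widetilde Z_v^{-1}$ belong to $g(\cC)$, so the output is $\Phi$.
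\end{proof}

\subsection{Achievable Scheme for Theorem~\ref{thm:summon}}

Suppose that no two compatible views are even-linked. The view graph is bipartite, since the endpoints of an edge on an odd cycle would be compatible and even-linked. For each connected component, prepare an independent array state whose sides are the two color classes. Take all $K_v,K'_v$ to be trivial.

Let $u,v$ be on the same side of a component, and let them be views of nodes $j,k$. They are not compatible, so one of the following cases applies.
\begin{itemize}
\item If $j=k$, store $q_{uv}$ at node $j$, which always keeps it.
\item Otherwise there is a node $i\in\In(j)\cap\In(k)$ at which $u$ and $v$ specify different inputs $u_i\ne v_i$. Store $q_{uv}$ at node $i$. It goes to $j$ if $x_i=u_i$ and to $k$ if $x_i=v_i$. Sending to oneself means keeping.
\end{itemize}
Every node also sends its input on all outgoing links, so each node learns its view. If that view is a vertex $v$, the routing rule has given the node every $q_{vw}$ and every $q_{wv}$, and the node applies $\mathcal D_v$. The two views of a request lie on opposite sides of one component. By Lemma~\ref{lem:array}, the output is $\Phi$. \qed

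\medskip
In Example~\ref{ex:yes}, the path (\ref{eq:path}) has sides $\{v_1,v_5,v_4\}$ and $\{v_3,v_2,v_{1|4}\}$. Its off-diagonal qudits can be routed as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$\{u,v\}$ & $v_1,v_5$ & $v_4,v_5$ & $v_1,v_4$ & $v_3,v_2$ & $v_{1|4},v_2$ & $v_3,v_{1|4}$\\ \hline
stored at node & 5 & 5 & 4 & 2 & 2 & 4\\
destination if it is not called & 1 & 4 & 1 & 3 & 1 & 3\\
destination if it is called & 5 & 5 & 4 & 2 & 2 & 1
\end{tabular}
\end{center}
The last column uses the link $4\to3$, which is missing in Example~\ref{ex:no}.

\subsection{Achievable Scheme for Theorem~\ref{thm:share}}

The scheme is a tensor product of array states, which we call \emph{blocks}. Each element $v$ of a block is labeled by a coalition $T_v$.
\begin{itemize}
\item For a known partner, use one block for each authorized pair $\{T,T'\}$, with $\cL=\{T\}$ and $\cR=\{T'\}$.
\item For an unknown partner, use one block for each connected component of the sharing graph. By (U1) the component is bipartite, and we take its color classes as the sides.
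\end{itemize}
In both cases coalitions on the same side intersect. Give $q_{uv}$ to a party in $T_u\cap T_v$.

Put $D=\lceil8md/\epsilon\rceil$. We define a \emph{lock} for a coalition $T=\{i_1<\dots<i_s\}$ as follows. Each party in $T$ holds one \emph{mask} qudit. For each $1\le a<s$, there are also $d$ registers of dimension $D$, numbered $0,\dots,d-1$. Party $i_a$ holds register $0$, and party $i_{a+1}$ holds the others. Let $C_a$ permute these $d$ registers cyclically. The lock is
\begin{equation}
K=Z^{\otimes s}\otimes C_1\otimes\dots\otimes C_{s-1},
\end{equation}
where the operators $Z$ act on the masks. It satisfies $K^d=I$. Take $K_v$ and $K'_v$ to be two separate locks for $T_v$.

All registers of $v$ are held within $T_v$, so correctness follows from Lemma~\ref{lem:array}. For an unknown partner, each coalition occurs in just one block, so its decoder does not depend on the partner. The blocks have at most $2m$ elements in total. Hence there are at most $4m^2$ array qudits and $4m$ locks, which gives the stated share size.

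\subsection{Proof of Security}

Fix $\{A,B\}\in\cU$. We show that $\rho_{AB}$ is a small perturbation of a product of maximally mixed states, and then that such a perturbation is useless.

Let $\tau$ denote the normalized trace on any space, and put $\|P\|_2^2=\tau(P^\dagger P)$. For an operator $M$ on a bipartite space, define the norms
\begin{equation}
\kappa(M)=\max_{\|P\|_2=\|Q\|_2=1}\big|\tau\big(M(P\otimes Q)\big)\big|,\qquad \nu(M)=\tau\big(|M^\Gamma|\big).
\end{equation}
The first is the operator norm of a bilinear form, and the second is a normalized trace norm. Both are multiplicative under tensor products of bipartite operators. Both are unchanged when $M$ is multiplied by a product unitary, and both equal $1$ on product unitaries.

\begin{lemma}\label{lem:lock}
Let $K$ be a lock for $T$, and let $t\not\equiv0\pmod d$. The partial trace of $K^t$ over the registers of any party in $T$ is zero. Across any division of $T$ into two nonempty parts, $\kappa(K^t)\le1/D$ and $\nu(K^t)\le1/D$.
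\end{lemma}

\begin{proof}
The first claim follows from $\tr Z^t=0$. For the second, some consecutive parties $i_a,i_{a+1}$ lie in different parts. The permutation $C_a^t$ moves register $0$. It is therefore the swap $S$ of register $0$ with another register, followed by a permutation of registers $1,\dots,d-1$, which is local. We have $|\tau(S(P\otimes Q))|=|\tr PQ|/D^2\le\|P\|_2\|Q\|_2/D$. Also, $S^\Gamma$ is $D$ times a rank-one projector, so $\nu(S)=1/D$. Every other factor of $K^t$ is either local or of the same form.
\end{proof}

Call a bipartite state \emph{$\eta$-flat} if it is supported on a product of subspaces $\mathcal S\otimes\mathcal S'$, on which it equals
\begin{equation}\label{eq:flat}
\frac{I+\Delta}{\dim\mathcal S\,\dim\mathcal S'},
\end{equation}
where both partial traces of $\Delta$ vanish and $\kappa(\Delta),\nu(\Delta)\le\eta$. These norms are computed on $\mathcal S\otimes\mathcal S'$.

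\begin{lemma}\label{lem:flat}
For a block with element set $V$, the reduced state on $A,B$ is $\eta$-flat with $\eta=(1+\frac{d-1}{D})^{2|V|}-1$.
\end{lemma}

\begin{proof}
Let $V_A$ and $V_B$ consist of the elements whose coalitions lie in $A$ and in $B$, respectively. Let $V_S$ consist of the \emph{split} elements, whose coalitions lie in $A\cup B$ and meet both sets.

The sets $V_A$ and $V_B$ cannot both be nonempty. For a known partner this is (K). For an unknown partner, elements $u\in V_A$ and $v\in V_B$ would have disjoint coalitions. They would be odd-linked by (U1), contrary to (U2). By symmetry, assume that $V_B=\emptyset$.

Trace out the parties outside $A\cup B$ in (\ref{eq:state}). By Lemma~\ref{lem:lock}, the term $g(x,z)$ vanishes if $(x_v,z_v)\ne0$ for some $v\notin V_A\cup V_S$. The other terms act trivially outside $A\cup B$. Thus
\[
\rho_{AB}=\frac1{\dim\cH_A\dim\cH_B}\sum_{c\in\cC_1}g(c),
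\]
where $\cC_1$ is the subgroup of $\cC$ supported on $V_A\cup V_S$.

Let $\cC_0$ be the subgroup supported on $V_A$, and put $\Pi=|\cC_0|^{-1}\sum_{c\in\cC_0}g(c)$. This is a projector on $\cH_A$. Its range $\mathcal S$ has dimension $\dim\cH_A/|\cC_0|$, since the nontrivial terms are traceless. It commutes with every $g(c)$. Grouping the sum into cosets of $\cC_0$ gives (\ref{eq:flat}) with $\mathcal S'=\cH_B$ and
\[
\Delta=\sum_c g(c)\big|_{\mathcal S\otimes\cH_B},
\]
where $c$ ranges over representatives of the nonzero cosets.

We now bound each term. Separate the registers of the locks of split elements from all other registers. Then
\[
g(c)=(E_c\otimes E'_c)\otimes M_c,\qquad M_c=\bigotimes_{v\in V_S}K_v^{x_v}\otimes(K'_v)^{z_v},
\]
where $c=(x,z)$, and $E_c,E'_c$ are unitaries on the other registers of $A,B$. The projector $\Pi$ acts trivially on the split locks. It therefore commutes with $E_c$, and restricting to $\mathcal S$ just replaces $E_c$ by a unitary on a subspace.

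Let $w(c)\ge1$ be the number of nonzero coordinates of $(x,z)$ indexed by $V_S$. By Lemma~\ref{lem:lock} and multiplicativity, the restricted term has vanishing partial traces, and both its norms are at most $D^{-w(c)}$. Distinct cosets have distinct restrictions to $V_S$. Summing over all nonzero restrictions gives
\[
\kappa(\Delta),\ \nu(\Delta)\le\Big(1+\frac{d-1}D\Big)^{2|V_S|}-1.\qedhere
\]
\end{proof}

Closeness in trace norm would give only an approximate bound on $F$, and that bound would degrade with the number of copies. The next lemma gives the exact value.

\begin{lemma}\label{lem:fid}
Let $\sigma$ have the form (\ref{eq:flat}), where both partial traces of $\Delta$ vanish and $\kappa(\Delta)\le\frac1{d+1}$. Then $F(\sigma)=1/d$.
\end{lemma}

\begin{proof}
Restrict the two channels to $\mathcal S$ and $\mathcal S'$. Their adjoints are unital and completely positive. Put
\[
P_{ij}=\cN_A^\dagger(\ket i\bra j),\qquad Q_{ij}=\cN_B^\dagger(\ket i\bra j),
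\]
and let $P^\circ=P-\tau(P)I$ denote the traceless part. Let $\alpha,\beta$ be the two output marginals. Their purities are $a=\tr\alpha^2=\sum_{i,j}|\tau(P_{ij})|^2$ and $b=\tr\beta^2=\sum_{i,j}|\tau(Q_{ij})|^2$. The output fidelity $f$ satisfies
\begin{align}
d\,f&=\sum_{i,j}\tau(P_{ij})\tau(Q_{ij})+\sum_{i,j}\tau\big(\Delta(P^\circ_{ij}\otimes Q^\circ_{ij})\big)\notag\\
&\le\frac{a+b}2+\frac1{2(d+1)}\sum_{i,j}\big(\|P^\circ_{ij}\|_2^2+\|Q^\circ_{ij}\|_2^2\big),\label{eq:df}
\end{align}
where the first line uses the vanishing partial traces.

The sum $\sum_{i,j}\|P_{ij}\|_2^2$ is the squared Hilbert--Schmidt norm of the linear map $\cN_A^\dagger$. We may therefore evaluate it in an eigenbasis of $\alpha$, with eigenvalues $p_1\ge\dots\ge p_d$. The Kadison--Schwarz inequality gives $P_{ij}^\dagger P_{ij}\le P_{jj}$, so $\|P_{ij}\|_2^2\le p_j$. Since $P_{ji}=P_{ij}^\dagger$ and $\tau$ is a trace, also $\|P_{ij}\|_2^2\le p_i$. The largest $j-1$ eigenvalues sum to at least $(j-1)/d$. Hence
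\[
\sum_{i,j}\|P_{ij}\|_2^2\le1+2\sum_j(j-1)p_j\le1+2d\sum_{i<j}p_ip_j=1+d(1-a).
\]
Subtracting $a$ gives $\sum_{i,j}\|P_{ij}^\circ\|_2^2\le(d+1)(1-a)$. The same bound holds for $Q$, with $b$ in place of $a$. Now (\ref{eq:df}) gives $d\,f\le1$.
\end{proof}

We can now prove (\ref{eq:sec}). Let $\eta_1,\eta_2,\dots$ be the parameters of the blocks in Lemma~\ref{lem:flat}. The blocks have at most $2m$ elements in total, so
\begin{equation}\label{eq:eta}
\prod_h(1+\eta_h)\le e^{4md/D}\le e^{\epsilon/2}\le1+\epsilon.
\end{equation}
In particular, each $\eta_h$ is at most $\frac1{d+1}$.

A tensor product of two states of the form (\ref{eq:flat}) again has this form, with
\[
\Delta=\Delta_1\otimes I+I\otimes\Delta_2+\Delta_1\otimes\Delta_2.
\]
Decompose the operators on each local factor into scalars and traceless operators. The bilinear forms of the three summands then live on mutually orthogonal subspaces, on both sides of the cut. Thus
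\[
\kappa(\Delta)=\max\{\kappa(\Delta_1),\ \kappa(\Delta_2),\ \kappa(\Delta_1)\kappa(\Delta_2)\}.
\]
This is the tensorization property of maximal correlation \cite{Beigi}. By induction, Lemma~\ref{lem:fid} applies to the product of all blocks in all $r$ copies, and $F(\rho_{AB}^{\otimes r})=1/d$.

Finally, an $\eta$-flat state $\sigma$ has $\|\sigma^\Gamma\|_1=\nu(I+\Delta)\le1+\eta$. By (\ref{eq:eta}), $\|(\rho_{AB}^{\otimes r})^\Gamma\|_1\le(1+\epsilon)^r$. The trace norm of the partial transpose does not increase under LOCC \cite{VW}. Any two-qudit state $\xi$ satisfies $\tr(\Phi\xi)=\tr(\Phi^\Gamma\xi^\Gamma)\le\|\xi^\Gamma\|_1/d$. This gives the bound on $F^{\rm cc}$ and completes the proof of Theorem~\ref{thm:share}. \qed

\section{Proof of Corollary~\ref{cor:two}}

The view graph of the two-call task has three kinds of edges. Nonadjacent nodes $j,k$ give $\{v_j,v_k\}$, and these edges form a copy of $N$. A link $j\Rightarrow k$ gives a leaf $v_{k|j}$ attached to $v_j$. A two-way link gives an isolated edge, which imposes no condition. Views of distinct nodes $k,k'$, with sets of visible calls $C,C'$, are compatible exactly when $C\cap\In(k')=C'\cap\In(k)$. We list the ways in which two views can be both compatible and even-linked.

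\emph{Two views $v_j,v_{j'}$.} They are compatible exactly when $j,j'$ are nonadjacent. Such an even-linked pair exists exactly when (a) fails. Assume (a) from now on.

\emph{A leaf $v_{k|j}$ and a view $v_l$ with $l\ne k$.} They are even-linked when $j,l$ are odd-linked in $N$, which forces $l\ne j$. They are compatible when $k,l$ are nonadjacent and $j\not\to l$. For nonadjacent $k,l$, the nodes $j,l$ are odd-linked exactly when $j\approx k$. This case is therefore a failure of (b) with $l$ nonadjacent to $k$.

\emph{Two leaves $v_{k|j},v_{k'|j'}$ with $k\ne k'$.} They are even-linked when $j\approx j'$. There are three subcases.
\begin{itemize}
\item If $j=j'$, they are compatible when $k,k'$ are nonadjacent.
\item If all four nodes are distinct, they are compatible when $k,k'$ are nonadjacent, $j\not\to k'$ and $j'\not\to k$.
\item Otherwise, by symmetry, $k=j'$. Then $j\Rightarrow k\Rightarrow k'$, and they are compatible when $j\not\to k'$.
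\end{itemize}
The first two subcases are the failures of (c). The third gives the remaining failures of (b), in which $k\Rightarrow l$. Theorem~\ref{thm:summon} completes the proof. \qed

\section{Discussion}

We have determined which entanglement sharing structures and which one-round summoning tasks are feasible. The necessary conditions for sharing, their sufficiency when $\cU=\emptyset$, and the transposition argument are due to \cite{ESS}. The reduction of two-way summoning to sharing is due to \cite{BMM}. We extend it by taking views, rather than nodes, as the vertices of the auxiliary graph. Assigning qudits to pairs of possible recipients goes back to the summoning of a single system \cite{HM}.

Our locks adapt data hiding with permutation operators \cite{DLT,EW}. The quantity $\kappa(\Delta)$ is Beigi's quantum maximal correlation \cite{Beigi} for maximally mixed marginals, which he also used to constrain local transformations of entangled states \cite{Beigi2}. Proposition~\ref{prop:npt} tests perfect recovery by orthogonality in two bases, as in \cite{CCH}. It shows that the unauthorized pairs must sometimes hold entanglement, so the role of the locks is to make that entanglement inaccessible.

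Several questions remain. Our shares are polynomial in the number of authorized pairs, and we have not determined the optimal size. Against classical communication, we obtain a fidelity arbitrarily close to $1/d$, and we do not know whether exactly $1/d$ is always attainable. Finally, both problems can be posed for target states on three or more systems, where the transposition argument does not apply directly.

\begin{thebibliography}{99}
\bibitem{ESS} Z.~Khanian, D.~Lee, D.~Leung, Z.~Li, A.~May, T.~Mori, S.~Miao, F.~Salek, J.~Yi, and B.~Yoshida, ``Entanglement sharing schemes,'' arXiv:2509.21462, 2025.
\bibitem{Adlam} E.~Adlam, \emph{Relativistic Quantum Tasks}, Ph.D. thesis, University of Cambridge, 2018.
\bibitem{DMW} K.~Dolev, A.~May, and K.~Wan, ``Distributing bipartite quantum systems under timing constraints,'' \emph{J. Phys. A}, vol.~54, 145301, 2021.
\bibitem{BMM} L.~Bozanic, A.~May, and S.~Miao, ``Entanglement summoning from entanglement sharing,'' arXiv:2601.15112, 2026.
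\bibitem{Bacon} D.~Bacon, ``Operator quantum error-correcting subsystems for self-correcting quantum memories,'' \emph{Phys. Rev. A}, vol.~73, 012340, 2006.
\bibitem{Beigi} S.~Beigi, ``A new quantum data processing inequality,'' \emph{J. Math. Phys.}, vol.~54, 082202, 2013.
\bibitem{VW} G.~Vidal and R.~F. Werner, ``Computable measure of entanglement,'' \emph{Phys. Rev. A}, vol.~65, 032314, 2002.
\bibitem{HM} P.~Hayden and A.~May, ``Summoning information in spacetime, or where and when can a qubit be?'' \emph{J. Phys. A}, vol.~49, 175304, 2016.
\bibitem{DLT} D.~P. DiVincenzo, D.~W. Leung, and B.~M. Terhal, ``Quantum data hiding,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~3, 2002.
\bibitem{EW} T.~Eggeling and R.~F. Werner, ``Hiding classical data in multipartite quantum states,'' \emph{Phys. Rev. Lett.}, vol.~89, 097905, 2002.
\bibitem{Beigi2} S.~Beigi, ``Maximal entanglement -- a new measure of entanglement,'' arXiv:1405.2502, 2014.
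\bibitem{CCH} T.~S. Cubitt, J.~Chen, and A.~W. Harrow, ``Superactivation of the asymptotic zero-error classical capacity of a quantum channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, 2011.
\end{thebibliography}

\end{document}
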